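# An exponential bound for the number of local best approximations: the case of exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous function can have several local best uniform approximations by exponential sums of order $n$. Their maximal number $c_n$ was bounded by $n!$ by Braess and by $n!/2$ by Verfürth. We show that its true order of growth is exponential: $c_n$ is at least $3^{\lfloor n/3\rfloor}$ and at most the $n$-th Catalan number. The upper bound comes from an index formula that accounts for all collisions of frequencies, and it applies to more general $\gamma$-polynomials.

**Contents**

1. Introduction
2. Background and notation
3. Stationary $\gamma$-polynomials
4. The error function near colliding frequencies
5. The index formula and the upper bound
6. The lower bound and an example

## 1. Introduction

Let $X\subset\mathbb R$ be a compact interval of positive length, and equip $C(X)$ with the uniform norm. An *exponential sum of order $k$* is a function
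$$u(x)=\sum_{i=1}^{l}p_i(x)e^{s_ix},\qquad \sum_{i=1}^l(1+\deg p_i)=k,$$
with distinct real frequencies $s_i$ and non-zero real polynomials $p_i$. The polynomial factors arise when frequencies collide. Let $V_n$ be the set of exponential sums of order at most $n$. A *local best approximation* to $f\in C(X)$ is a local minimum of $u\mapsto\|f-u\|$ on $V_n$.

In contrast to polynomial and rational approximation, there may be more than one local best approximation, already for $n=2$. Braess proved that there are at most $n!$ of them ([Br78], see also [Br86, Chapter VII]). This leaves the problem of how fast their maximal number $c_n$, taken over all $f\in C(X)$, really grows. Our goal is to show that the growth is exponential.

**Theorem 1.1.** *For every $n\ge1$,*
$$3^{\lfloor n/3\rfloor}\;\le\;c_n\;\le\;C_n:=\frac1{n+1}\binom{2n}{n}<4^n .$$
*The lower bound holds even if $f$ is required to belong to $V_n$.*

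Thus even noise-free data can produce exponentially many spurious local minima.

The upper bound uses little about the kernel $e^{sx}$. In Section 2.1 we recall the sets $V_n$ of $\gamma$-polynomials attached to a *Haar kernel* $\gamma$. They include weighted exponential sums, sums of shifted Gaussians and rational functions with real poles.

**Theorem 1.2.** *For every Haar kernel, each $f\in C(X)$ has at most $C_n$ strict local best approximations in $V_n$.*

### 1.1. Techniques

We first replace $X$ by a finite set and $f$ by a generic function on it. Minimizing over the linear parameters leaves a symmetric, non-smooth function of the $n$ frequencies. Its critical points come from *stationary* sums $u$ of order $k(u)\le n$. The $n-k(u)$ unused frequencies have to sit on top of pairwise distinct frequencies of $u$.

Near such a collision the error is governed by one sign for each cluster of frequencies. Averaging the Poincaré–Hopf formula over the symmetric group then cancels many of the critical points. We call the surviving sums *admissible*. Each has an invariant $b(u)$ with $0\le b(u)\le k(u)$, and
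$$\sum_{u\text{ admissible}}\tau^{k(u)}(1-\tau)^{b(u)}\equiv\frac1{1-\tau}\pmod{\tau^{n+1}}.\tag{1}$$
Estimating the terms of (1) by their absolute values is wasteful. In the variable $\theta=\tau(1-\tau)$, however, every summand has non-negative coefficients, and the right hand side becomes the generating series of the Catalan numbers.

For the lower bound we place tight clusters of three frequencies at well separated positions. Each cluster can be modified in three almost indistinguishable ways, and these choices are independent.

### 1.2. Obstructions to a sharp bound

Theorem 1.1 gives $\log c_n\asymp n$. It does not determine $c_n$ or the base of the exponential. The upper bound is not attained for $n=3$, since $c_3\le3$ by [Ve82]. Formula (1) does not record the order in which positive and negative terms occur in $u$, and the only information on $b(u)$ that we use is $b(u)\le k(u)$.

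### 1.3. Comparison to earlier work

The failure of uniqueness was observed in [Br67], and $\gamma$-polynomials go back to Hobby and Rice [HR67]. Braess introduced sign classes of $\gamma$-polynomials [Br73a], which we use in Section 6, and critical point theory for nonlinear Chebyshev approximation [Br73b]. His factorial bound is obtained by adding one term at a time. Verfürth [Ve82] lowered it to $n!/2$ for $n\ge3$. We know of no better general upper bound and of no earlier exponential lower bound. Note that $C_n<n!/2$ for all $n\ge5$.

Morse theory for maxima of finitely many smooth functions is classical, see [JJT00]. We prove the local statement that we need, since it has to be equivariant and to hold where frequencies collide. The Hankel matrices in Section 6 are those of Prony's method.

Besides linear Chebyshev approximation [Ch66] and the Brouwer degree [De85], the only result that we quote is Braess's theorem that a continuous function has finitely many local best approximations by exponential sums of order at most $n$. It serves only to show that all of them are strict.

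## 2. Background and notation

### 2.1. Notation and standing assumptions

Let $\Omega\subset\mathbb R$ be an open interval and $U\subset\mathbb C$ an open neighborhood of it. Let $\gamma:U\times X\to\mathbb C$ be continuous, holomorphic in the first variable and real on $\Omega\times X$. Put
$$h_{s,j}=\frac1{j!}\,\partial_s^j\gamma(s,\cdot)\in C(X)\qquad(s\in\Omega,\ j\ge0).$$
For $t\in\Omega^n$, let $E_t$ be the span of the $n$ functions $h_{s,j}$, where $s$ is an entry of $t$ and $j$ is less than its multiplicity in $t$.

We call $\gamma$ a *Haar kernel* if, for all $n$ and $t$, every non-trivial linear combination of these $n$ functions has at most $n-1$ zeros in $X$. We assume this throughout. By Rolle's theorem it holds for $e^{sx}$, also after multiplication by a positive continuous weight, and hence for $e^{-(x-s)^2}$. It also holds for $1/(1-sx)$ with $\Omega=(-1,1)$ and $X\subset[-1,1]$.

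Let $V_n=\bigcup_{t\in\Omega^n}E_t$. Every $u\in V_n$ can be written uniquely as
$$u=\sum_{i=1}^l\sum_{j<m_i}\alpha_{ij}h_{s_i,j},\qquad \alpha_i:=\alpha_{i,m_i-1}\ne0,\tag{2}$$
with distinct *frequencies* $s_i$ of *multiplicities* $m_i\ge1$. Its *order* is $k(u)=\sum m_i$.

Put $P_t(\zeta)=\prod_j(\zeta-t_j)$. By partial fractions, the map
$$Q\longmapsto\frac1{2\pi \mathrm i}\oint\gamma(\zeta,\cdot)\frac{Q(\zeta)}{P_t(\zeta)}\,d\zeta,\tag{3}$$
with a contour surrounding the $t_j$, is an isomorphism from the real polynomials of degree less than $n$ onto $E_t$. So $E_t$ has a basis that depends smoothly and symmetrically on $t$, even where entries collide.

For a compact interval $T\subset\Omega$ let $V_n(T)=\bigcup_{t\in T^n}E_t$. By (3), the intersection of $V_n(T)$ with a closed ball of $C(X)$ is compact.

### 2.2. Haar spaces on finite sets

Fix $N\ge1$ and a finite set $Y\subset X$ with $|Y|>2N$. We write $\|\cdot\|_Y$ for the maximum norm on $Y$. For a linear functional $\lambda=\sum_{x\in Y}\lambda_x\operatorname{ev}_x$ put $L_\lambda(s)=\lambda(\gamma(s,\cdot))$. The Taylor coefficients of $L_\lambda$ at $s$ are the numbers $\lambda(h_{s,j})$.

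**Lemma 2.1.** *If the support of $\lambda$ has $p\ge1$ points, then $L_\lambda$ has at most $p-1$ zeros in $\Omega$, counted with multiplicity. If it has $p-1$ zeros, then the signs of $\lambda$ alternate along its support.*

*Proof.* If there were $p$ zeros, then $\lambda$ would annihilate some $E_t$ of dimension $p$. But this space restricts isomorphically to the support. If there are $p-1$ zeros, Cramer's rule expresses the $\lambda_x$, up to a common factor and alternating signs, as collocation determinants of a Haar space of dimension $p-1$. These all have the same sign, because the increasing tuples in $X$ form a connected set. ∎

Let $0\le n\le N$, $t\in\Omega^n$ and $f\in\mathbb R^Y\setminus V_N|_Y$. We recall the linear theory [Ch66, Chapter 3]. There is a unique $u_t\in E_t$ that minimizes $\|f-u\|_Y$. By uniqueness and (3), it depends continuously on $t$ as an element of $C(X)$. Put
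$$\rho_n(t)=\|f-u_t\|_Y>0.$$

A *reference* $B$ is a set of $n+1$ points of $Y$ together with an alternating sign function $\varepsilon_B$ on it. There is a unique functional $\lambda_{B,t}$ supported on $B$ that annihilates $E_t$ and satisfies $\lambda_{B,t}(\varepsilon_B)=1$. It has the signs $\varepsilon_B$, and it is smooth and symmetric in $t$. The alternation theorem gives
$$\rho_n(t)=\max_B\varphi_B(t),\qquad \varphi_B(t):=\lambda_{B,t}(f).\tag{4}$$
We call $B$ *active* at $t$ if it attains the maximum. This happens exactly when $f-u_t=\rho_n(t)\varepsilon_B$ on $B$.

**Lemma 2.2.** *Let $B$ be active at $t$, and let $s=t_j$ have multiplicity $\mu$ in $t$. Let $\alpha$ be the coefficient, possibly zero, of $h_{s,\mu-1}$ in $u_t$. Then*
$$\frac{\partial\varphi_B}{\partial t_j}(t)=-\alpha\,\lambda_{B,t}(h_{s,\mu}).$$

*Proof.* Let $Q$ correspond to $u_t$ under (3), and let $v(t')\in E_{t'}$ be given by the same $Q$. Then $\varphi_B(t')=\lambda_{B,t'}(f-v(t'))$. On differentiating at $t'=t$, the term containing the derivative of $\lambda_{B,t'}$ vanishes. Indeed, $f-u_t$ is a multiple of $\varepsilon_B$ on $B$, and $\lambda_{B,t'}(\varepsilon_B)$ is constant. Finally,
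$$\partial_{t_j}\frac{Q}{P_t}=\frac{Q}{(\zeta-s)P_t}$$
shows that $\partial_{t_j}v\equiv\alpha h_{s,\mu}$ modulo $E_t$. ∎

## 3. Stationary $\gamma$-polynomials

Fix $T=[t_-,t_+]\subset\Omega$ with $t_-<t_+$. A frequency of $u\in V_N(T)$ is *interior* if it is different from $t_\pm$. Let $r(u)$ be the number of distinct interior frequencies, and let $A(u)\subset Y$ be the set on which $|f-u|$ is maximal.

We call $f\in\mathbb R^Y$ *generic* if $f\notin V_N(T')|_Y$ for every compact interval $T'\subset\Omega$, that is $f\notin V_N|_Y$, and if
$$|A(u)|\le k(u)+r(u)+1\qquad\text{for all }u\in V_N(T).\tag{5}$$

**Lemma 3.1.** *Almost every $f\in\mathbb R^Y$ is generic.*

*Proof.* By (3), $V_N|_Y$ is a smooth image of a manifold of dimension $2N<|Y|$.

Now fix the multiplicities in (2) and specify which frequencies equal $t_\pm$. Then $u$ depends smoothly on $k+r$ parameters. If (5) fails, then $f-u$ lies in one of finitely many linear subspaces of dimension $|Y|-k-r-1$. Hence $f$ lies in a finite union of smooth images of manifolds of dimension $|Y|-1$. ∎

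We assume that $f$ is generic from now until Section 5.3.

**Definition 3.2.** Let $u\in V_N(T)$ be as in (2). Let $H_u$ be the span of the $h_{s_i,j}$, where $j\le m_i$ if $s_i$ is interior and $j<m_i$ otherwise. It has dimension $k(u)+r(u)$. We call $u$ *stationary* if the following two conditions hold.

1. The set $A(u)$ has exactly $k(u)+r(u)+1$ points, and $\varepsilon=\operatorname{sign}(f-u)$ alternates on it.
2. Let $\lambda_u$ be the functional supported on $A(u)$ with $\lambda_u(H_u)=0$ and $\lambda_u(\varepsilon)=1$. Then $\pm\alpha_i\lambda_u(h_{s_i,m_i})>0$ whenever $s_i=t_\pm$.

The functional $\lambda_u$ has support $A(u)$ and signs $\varepsilon$. By Lemma 2.1, $L_{\lambda_u}$ has no zeros beyond those prescribed by $H_u$. Hence for every interior frequency
$$\kappa_i:=\alpha_i\,\lambda_u(h_{s_i,m_i+1})\ne0 .$$

**Definition 3.3.** A stationary $u$ is *admissible* if $\kappa_i<0$ for every interior frequency with $m_i\ge2$. We let $b(u)$ be the number of distinct interior frequencies with $\kappa_i<0$.

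Clearly $0\le b(u)\le k(u)$.

**The penalized error function.** Choose a compact interval $T'\subset\Omega$ containing $T$ in its interior. Choose $K$ larger than all $|\partial\varphi_B/\partial t_j|$ on $(T')^n$, for all $n\le N$. On $(T')^n$ define
$$F_n(t)=\rho_n(t)+K\sum_j\max(0,\;t_j-t_+,\;t_--t_j).$$
By (4) this is the maximum of finitely many smooth *pieces*, each obtained by choosing a reference and one of the three terms for every $j$. A piece is *active* at $t$ if it attains the maximum there.

We call $t$ *critical* if $0$ lies in the convex hull of the gradients of the active pieces. A vector is *ascending* at $t$ if every active piece has positive derivative in its direction. By separation, $t$ is non-critical exactly when it has an ascending vector. Such a vector is also ascending at all nearby points, and its negative is a direction of descent. Consequently, the critical set is closed and contains all local minima of $F_n$ in the interior of $(T')^n$.

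Let $u$ be stationary and let $I$ be a set of indices of interior frequencies. We write $t(u,I)$ for a tuple that contains $s_i$ with multiplicity
$$\mu_i=m_i+1\quad(i\in I),\qquad \mu_i=m_i\quad(i\notin I).$$

**Proposition 3.4.** *Let $n\le N$. The map $(u,I)\mapsto t(u,I)$ is a bijection from the pairs with $u$ stationary and $k(u)+|I|=n$ to the $S_n$-orbits of critical points of $F_n$. Moreover, $u_{t(u,I)}=u$.*

*Proof.* By the choice of $K$, all critical points lie in $T^n$. By Lemma 2.2, and in its notation, $t\in T^n$ is critical if and only if some convex combination $\lambda$ of the active $\lambda_{B,t}$ satisfies
$$\alpha\lambda(h_{s,\mu})=0\ \text{ for all interior entries }s,\qquad \pm\alpha\lambda(h_{s,\mu})\ge0\ \text{ for entries }s=t_\pm .\tag{6}$$

Suppose that this holds, and put $u=u_t$. The functional $\lambda$ is non-zero and supported on $A(u)$, and its non-zero coefficients have the signs of $f-u$. At each entry $s$ of $t$, the function $L_\lambda$ vanishes to order at least $\mu$.

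At an interior frequency $s_i$ of $u$ it vanishes to order at least $m_i+1$. This is clear if $\mu>m_i$, and it follows from (6) if $\mu=m_i$. We have thus found $k(u)+r(u)$ zeros. By (5) and Lemma 2.1 there are no further zeros, $A(u)$ has $k(u)+r(u)+1$ points, and the signs alternate on it. So $\lambda=\lambda_u$.

The absence of further zeros has four consequences:

- every entry of $t$ is a frequency of $u$;
- $\mu\le m_i+1$ at interior frequencies;
- $\mu=m_i$ at $t_\pm$;
- the inequalities in (6) are strict.

Hence $u$ is stationary, and $t=t(u,I)$ for a unique $I$.

Conversely, let $t=t(u,I)$. Then $\lambda_u$ annihilates $E_t\subset H_u$, so that
$$\|f-v\|_Y\ge\lambda_u(f)=\|f-u\|_Y\qquad(v\in E_t).$$
Thus $u_t=u$. Consider the polytope
$$\Lambda=\{\lambda:\ \operatorname{supp}\lambda\subset A(u),\ \ \varepsilon(x)\lambda_x\ge0\text{ for all }x\in A(u),\ \ \lambda(E_t)=0,\ \ \lambda(\varepsilon)=1\}.\tag{7}$$
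It is cut out of an orthant by $n+1$ equations, so each vertex is supported on at most $n+1$ points. By Lemma 2.1, each vertex is an active $\lambda_{B,t}$. Therefore $\lambda_u\in\Lambda$ is a convex combination of these functionals. It satisfies (6), since $\alpha=0$ for $i\in I$. ∎

## 4. The error function near colliding frequencies

Fix a critical point $t^0=t(u,I)$ of $F_n$. Its stabilizer is $\Gamma=\prod_iS_{\mu_i}$. Let $J$ be the set of interior indices not in $I$.

Write $y=t-t^0$, and let $y^{(i)}\in\mathbb R^{\mu_i}$ be the group of coordinates that belongs to $s_i$. For the coordinates with $t^0_j=t_\pm$, put $w_j=\pm y_j$. Let $e_p$ denote the $p$-th elementary symmetric polynomial, and define
$$Z=\{y:\ w=0,\ e_1(y^{(i)})=0\text{ for }i\in J\},\qquad q(z)=\sum_{i\in I\cup J}\kappa_i\,e_2(z^{(i)})\quad(z\in Z).$$
For $\mu\ge2$, the form $e_2$ on $\mathbb R^\mu$ is positive on the diagonal and negative definite on the hyperplane $e_1=0$. Hence $q$ is non-degenerate.

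**Proposition 4.1.** *There are smooth $\Gamma$-equivariant coordinates $(z,\delta,w)$ centered at $t^0$, with $z\in Z$ and with $\Gamma$ acting trivially on $\delta\in\mathbb R^J$, such that*
$$\varphi_B=c+\langle\delta,\beta_B\rangle$$
*for all references $B$ active at $t^0$. The functions $c$ and $\beta_B$ are smooth and have the following properties.*

1. *The origin is an interior point of the convex hull of the vectors $\beta_B(0)\in\mathbb R^J$.*
2. *We have $dc(0)=-\sum_ja_j\,dw_j$ with $0<a_j<K$.*
3. *We have $c(z,0,0)=c(0)+q(z)+O(|z|^3)$.*

*Proof.* Put $A=A(u)$. The space $H_u$ is the direct sum of $E_{t^0}$ and the lines spanned by the $h_{s_i,m_i}$ with $i\in J$. Moreover, $\mathbb R^A=H_u|_A\oplus\mathbb R\varepsilon$. So for $t$ near $t^0$ there is a unique decomposition
$$f=v_t+\sum_{i\in J}\delta_i(t)h_{s_i,m_i}+c(t)\varepsilon\quad\text{on }A,\qquad v_t\in E_t .\tag{8}$$
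Its terms are smooth and $\Gamma$-invariant. At $t^0$ we have $v_t=u$ and $\delta=0$. Applying $\lambda_{B,t}$ gives the formula for $\varphi_B$, with
$$\beta_B(t)=\big(\lambda_{B,t}(h_{s_i,m_i})\big)_{i\in J}.$$

Consider the affine space of functionals on $A$ that annihilate $E_{t^0}$ and take the value $1$ on $\varepsilon$. The map $\lambda\mapsto(\lambda(h_{s_i,m_i}))_{i\in J}$ identifies it with $\mathbb R^J$ and sends $\lambda_u$ to $0$. Since $\lambda_u$ has strict signs, it is an interior point of the polytope (7). This proves the first property.

Write $\lambda_u=\sum\pi_B\lambda_{B,t^0}$ as a convex combination. Then $\sum\pi_B\beta_B(t^0)=0$, so $dc=\sum\pi_B\,d\varphi_B$ at $t^0$. Lemma 2.2 gives the second property, with $a_j=\pm\alpha_i\lambda_u(h_{s_i,m_i})$ for $t^0_j=s_i=t_\pm$.

It remains to expand $\delta$ and $c$ along $w=0$. Let $Q_t$ correspond to $v_t$ under (3). Expanding $\gamma$ at the points $s_i$ gives
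$$v_t=\sum_i\sum_{j\ge0}\nu_{ij}h_{s_i,j},\qquad \nu_{ij}=\frac1{2\pi \mathrm i}\oint(\zeta-s_i)^j\frac{Q_t(\zeta)}{P_t(\zeta)}\,d\zeta,$$
where the integral is taken over a fixed small circle around $s_i$. If $s_i=t_\pm$, then $\nu_{ij}=0$ for $j\ge m_i$, since $w=0$.

Now let $s_i$ be interior, and drop the index $i$. By smoothness,
$$\nu_{m-1}=\alpha+O(|y|),\qquad \nu_m=O(|y|).$$
Multiplying $Q_t/P_t$ by the factor of $P_t$ that belongs to $s_i$ removes its poles inside the circle. Therefore, with $e_p=e_p(y^{(i)})$,
$$\nu_j=e_1\nu_{j-1}-e_2\nu_{j-2}+\dots+(-1)^{\mu-1}e_\mu\nu_{j-\mu}\qquad(j\ge\mu).\tag{9}$$
Since $\mu\le m+1$, this gives
$$\nu_{m+1}=e_1\nu_m-\alpha e_2+O(|y|^3)=O(|y|^2).\tag{10}$$
By induction it also gives $|\nu_{m-1+p}|\le M(M|y|)^p$ for all $p\ge0$ and small $y$, with a constant $M$. The norms $\|h_{s_i,j}\|$ grow at most exponentially in $j$, by Cauchy's estimate. So the terms with $j\ge m+2$ contribute $O(|y|^3)$ to $v_t$.

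Subtract $f=u+c(t^0)\varepsilon$ from (8) and compare components in $H_u|_A\oplus\mathbb R\varepsilon$. With the convention $\delta_i=0$ for $i\in I$, we obtain
$$\nu_{i,m_i}+\delta_i=O(|y|^2)\qquad(i\in I\cup J),\tag{11}$$
$$c(t)-c(t^0)=-\sum_{i\in I\cup J}\nu_{i,m_i+1}\,\lambda_u(h_{s_i,m_i+1})+O(|y|^3).\tag{12}$$

For $i\in J$, the recursion (9) applies with $j=m_i$. Together with (11) it yields
$$\delta_i=-\alpha_ie_1(y^{(i)})+O(|y|^2).$$
Let $z$ be the orthogonal projection of $y$ to $Z$. As $\alpha_i\ne0$, the inverse function theorem shows that $(z,\delta,w)$ are coordinates. They are equivariant by construction.

On the locus $\delta=0$, $w=0$ we have $y=z+O(|z|^2)$, and $\nu_{i,m_i}=O(|y|^2)$ by (11). There, (10) becomes
$$\nu_{i,m_i+1}=-\alpha_ie_2(z^{(i)})+O(|z|^3).$$
Inserting this into (12) proves the third property. ∎

**Corollary 4.2.** *In these coordinates the linear vector field*
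$$\xi(z,\delta,w)=(\nabla q(z),\,\delta,\,w)$$
*is ascending on a punctured neighborhood of $t^0$. In particular, $F_n$ has finitely many critical points.*

*Proof.* Let $\Phi$ be a piece that is active at a point near $t^0$. Its reference $B$ is active at $t^0$, and it maximizes $\langle\delta,\beta_B\rangle$ at the given point. By the first property and continuity, $\langle\delta,\beta_B\rangle\ge a|\delta|$ for a constant $a>0$. The other two properties give
$$\nabla_zc=\nabla q(z)+O(|z|^2+|\delta|+|w|).$$
Hence
$$d\Phi(\xi)=|\nabla q(z)|^2+\langle\delta,\beta_B\rangle+\sum_j\big(K\max(w_j,0)-a_jw_j\big)+o(|z|^2+|\delta|+|w|).$$
Since $q$ is non-degenerate and $0<a_j<K$, the explicit terms are bounded below by a positive multiple of $|z|^2+|\delta|+|w|$. This proves the first claim. The critical set is therefore discrete, and it is compact. ∎

## 5. The index formula and the upper bound

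### 5.1. The index formula

By Proposition 3.4 and Corollary 4.2, there are finitely many stationary elements in $V_N(T)$.

**Theorem 5.1.** *For generic $f$ and $0\le n\le N$,*
$$\sum_{\substack{u\text{ admissible}\\ k(u)\le n}}(-1)^{n-k(u)}\binom{b(u)}{n-k(u)}=1 .$$

*Proof.* For $n=0$ this says that $u=0$ is admissible, which follows from (5). Let $n\ge1$.

We first construct a continuous vector field $\xi$ on $(T')^n$ from three kinds of local fields.

- Near a critical point, take the field of Corollary 4.2.
- Near the boundary of $(T')^n$, take $t-\operatorname{pr}(t)$, where $\operatorname{pr}$ is the nearest point projection to $T^n$. It is ascending by the choice of $K$.
- Near any other point, take a constant ascending field.

Ascending vectors at a given point form a convex cone. We may therefore glue these fields by a partition of unity and average over $S_n$. The result is an equivariant field that is ascending at every non-critical point. We arrange that it agrees with the prescribed fields near the critical points and near the boundary.

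Let $\sigma\in S_n$. By equivariance, $\xi$ is tangent to the fixed set of $\sigma$ in $(T')^n$, which is a box. On the relative boundary of this box, $\xi$ has positive scalar product with the radial field from its center. So the indices of the zeros of the restricted field add up to $1$.

These zeros are the critical points fixed by $\sigma$. At such a point, let $Z^-\subset Z$ be the sum of the negative eigenspaces of the Hessian of $q$. By Corollary 4.2 the index is
$$(-1)^{\dim(Z^-)^\sigma}=(-1)^{\dim Z^-}\det(\sigma|Z^-),$$
where the equality holds because $\sigma$ acts orthogonally. We average over $\sigma$ and group the critical points into orbits. Proposition 3.4 then gives
$$1=\sum_{\substack{(u,I)\\k(u)+|I|=n}}(-1)^{\dim Z^-}\,\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\det(\sigma|Z^-).\tag{13}$$
The inner average is $1$ if $\Gamma$ preserves the orientation of $Z^-$, and $0$ otherwise.

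The contribution of an interior frequency $s_i$ to $Z^-$ is as follows.

- If $\kappa_i<0$ and $i\in I$, it is the diagonal of $\mathbb R^{\mu_i}$, on which $\Gamma$ acts trivially.
- If $\kappa_i<0$ and $i\in J$, it is zero.
- If $\kappa_i>0$, it is the hyperplane $e_1=0$ in $\mathbb R^{\mu_i}$. For $\mu_i\ge2$, a transposition acts on it as a reflection.

Thus $(u,I)$ contributes to (13) exactly when $\mu_i=1$ for all $i$ with $\kappa_i>0$. This means that $u$ is admissible and that $I$ is a subset of the $b(u)$ indices with $\kappa_i<0$. In that case $\dim Z^-=|I|=n-k(u)$. ∎

### 5.2. Catalan numbers

**Corollary 5.2.** *For generic $f$, there are at most $C_N$ admissible elements of order $N$.*

*Proof.* Theorem 5.1 is the congruence (1) modulo $\tau^{N+1}$. Make the invertible change of formal variable $\theta=\tau(1-\tau)$. The series $C=1/(1-\tau)$ satisfies $C=1+\theta C^2$, so $C=\sum_jC_j\theta^j$. Since $\tau=\theta C$ and $1-\tau=C^{-1}$, the congruence becomes
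$$\sum_{u\text{ admissible}}\theta^{k(u)}\,C^{\,k(u)-b(u)}\equiv C\pmod{\theta^{N+1}}.$$
As $b(u)\le k(u)$, every summand has non-negative coefficients. Each $u$ of order $N$ contributes $1$ to the coefficient of $\theta^N$. ∎

**Lemma 5.3.** *For generic $f$, every local minimum $u$ of $\|f-\cdot\,\|_Y$ on $V_N(T)\subset C(X)$ is admissible of order $N$.*

*Proof.* Choose $t\in T^N$ with $u\in E_t$. By convexity, $u=u_t$. Since $u_{t'}$ is continuous in $t'$, the point $t$ is a local minimum of $\rho_N$ on $T^N$. The choice of $K$ gives $F_N\ge\rho_N\circ\operatorname{pr}$, so $t$ is also a local minimum of $F_N$. Hence $u$ is stationary and $t=t(u,I)$.

On the locus $\delta=0$, $w=0$ we have $F_N=c$. Proposition 4.1 therefore forces $Z^-=0$. By the list in the proof of Theorem 5.1, this means that $I$ is empty and $u$ is admissible. ∎

### 5.3. From finite sets to the interval

*Proof of Theorem 1.2.* Let $f\in C(X)$ be arbitrary, and let $u_1,\dots,u_M$ be distinct strict local best approximations in $V_N$. Choose $T$ containing all their frequencies. Choose $R>0$ such that the compact sets
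$$D_i=\{v\in V_N(T):\|v-u_i\|\le R\}$$
are disjoint, and such that $u_i$ is the only minimum of $\|f-\cdot\,\|$ on $D_i$. By compactness there is $\eta>0$ such that, for all $i$,
$$\|f-v\|\ge\|f-u_i\|+3\eta\qquad\text{if }v\in D_i\text{ and }\|v-u_i\|=R .$$

The functions $f-v$ with $v\in\bigcup D_i$ are equicontinuous. Take a sufficiently dense finite set $Y\subset X$ and, by Lemma 3.1, a generic $g\in\mathbb R^Y$ close to $f|_Y$. Then $\|g-v\|_Y$ and $\|f-v\|$ differ by at most $\eta$ on $\bigcup D_i$.

It follows that $\|g-\cdot\,\|_Y$ attains its minimum on $D_i$ at distance less than $R$ from $u_i$. This gives $M$ distinct local minima on $V_N(T)$. By Lemma 5.3 and Corollary 5.2, $M\le C_N$. ∎

For exponential sums every local best approximation is strict. Indeed, if $u$ is not strict, then it is a limit of other elements with the same error. Those close to $u$ are again local best approximations, which contradicts the finiteness theorem of [Br78]. So Theorem 1.2 gives the upper bound in Theorem 1.1.

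## 6. The lower bound and an example

In this section $\gamma(s,x)=e^{sx}$ and $\Omega=\mathbb R$.

### 6.1. Independent clusters

Let $[a]$ denote the unit point mass at $a$, and put $p_\pm=(-1\pm\sqrt{13})/2$. Consider the signed measures
$$\omega_0=[-1]-[0]+[1],\qquad \omega_1=-\tfrac2{\sqrt{13}}\,[p_-]+[-2]+\tfrac2{\sqrt{13}}\,[p_+],$$
and let $\omega_2$ be the reflection of $\omega_1$ in the origin.

Since $p_\pm^2=-p_\pm+3$, the numbers $(p_+^j-p_-^j)/\sqrt{13}$ for $j=0,\dots,4$ are $0,1,-1,4,-7$. Hence all three measures have the moments
$$1,\ 0,\ 2,\ 0,\ 2$$
in degrees $0,\dots,4$. As $p_-<-2<p_+$, the signs of their weights, read from left to right, are $(+,-,+)$, $(-,+,+)$ and $(+,+,-)$.

**Proposition 6.1.** *Some $f\in V_n$ has at least $3^{\lfloor n/3\rfloor}$ local best approximations in $V_n$.*

*Proof.* Write $n=3d+d'$ with $0\le d'\le2$. For small $h>0$ and $\mathbf a\in\{0,1,2\}^d$ put
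$$u_{\mathbf a}(x)=\sum_{i=1}^d\int e^{(i+hy)x}\,d\omega_{a_i}(y)+\sum_{i=d+1}^{d+d'}e^{ix},$$
where $i$ is the summation index. Let $f=u_{(0,\dots,0)}$. Each $u_{\mathbf a}$ has $n$ simple frequencies, and the sign sequences of the coefficients are pairwise distinct. The agreement of the moments gives
$$\|u_{\mathbf a}-f\|=O(h^5).\tag{14}$$
Here and below, constants may depend on $n$ and $X$ but not on $h$.

Let $x_0<\dots<x_{2n-1}$ be equally spaced points of $X$, with spacing $\Delta$. For $v\in C(X)$ define the Hankel matrices
$$G_p(v)=\big(v(x_{i+j+p})\big)_{0\le i,j<n},\qquad p=0,1.$$
We have $G_p(f)=W^{\mathsf T}D_pW$, where $W=(e^{js_l\Delta})_{l,j}$ is the Vandermonde matrix attached to the frequencies $s_l$ of $f$. The matrix $D_p$ is diagonal, with entries bounded away from zero.

Each node $e^{s_l\Delta}$ has at most two other nodes at a distance comparable to $h$, and its distance to the remaining nodes is bounded below. Lagrange's formula gives $\|W^{-1}\|=O(h^{-2})$, and so $\|G_p(f)^{-1}\|=O(h^{-4})$. Consequently there is a constant $\eta>0$ such that $G_0(v)$ and $G_1(v)$ are invertible, with inverses of norm $O(h^{-4})$, for all $v$ in
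$$\mathcal S=\{v\in V_n:\ \|v-f\|\le\eta h^4\}.$$
By (14), we can fix $h$ so small that $\|u_{\mathbf a}-f\|<\eta h^4$ for all $\mathbf a$.

Let $v\in\mathcal S$ have frequencies $s_i$ and multiplicities $m_i$. The sequence $v(x_j)$ satisfies the linear recursion with characteristic polynomial
$$\chi_v(\zeta)=\prod_i(\zeta-e^{s_i\Delta})^{m_i}.$$
Since $G_0(v)$ is invertible, $v$ has order exactly $n$, and $G_0(v)^{-1}G_1(v)$ is the companion matrix of $\chi_v$. This matrix and its inverse are bounded on $\mathcal S$. Hence $\mathcal S\subset V_n(T)$ for some compact interval $T$, and $\mathcal S$ is compact.

The same formula shows that the ordered tuple $t_1\le\dots\le t_n$ of frequencies depends continuously on $v\in\mathcal S$. So does the polynomial $Q_v$ that corresponds to $v$ under (3). Since $v$ has order $n$, no $Q_v(t_j)$ vanishes. The sequence
$$\operatorname{sign}\big((-1)^{n-j}Q_v(t_j)\big),\qquad j=1,\dots,n,$$
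is therefore locally constant on $\mathcal S$. For simple frequencies it is the sign sequence of the coefficients $Q_v(t_j)/P_t'(t_j)$.

Thus the $3^d$ sums $u_{\mathbf a}$ lie in pairwise disjoint subsets of $\mathcal S$ that are both open and closed. On each of these compact sets, $\|f-\cdot\,\|$ attains a minimum smaller than $\eta h^4$. Such a minimum is a local best approximation in $V_n$. ∎

Proposition 6.1 and Section 5.3 complete the *proof of Theorem 1.1*.

### 6.2. The case of two terms revisited

For $n=1$, Theorem 5.1 says that there is exactly one admissible $u$ of order one. For $n=2$ it says that there are $1+b(u)$ admissible sums of order two.

As an illustration take $f(x)=1-x^2$ on $[-1,1]$, and ignore the small perturbation needed to make $f$ generic. Then
$$u=\tfrac12,\qquad \lambda_u=\tfrac14(-\operatorname{ev}_{-1}+2\operatorname{ev}_0-\operatorname{ev}_1),\qquad \kappa=\tfrac12\lambda_u(x^2/2)=-\tfrac18 .$$
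Near the collision $t=(0,0)$, the error is $\frac12-\frac18t_1t_2$ up to terms of third order. It decreases when both frequencies move to the left, and also when both move to the right. Here $b(u)=1$, so the index formula gives two admissible sums of order two. This is the classical non-uniqueness, seen as the first non-trivial case of (1).
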